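\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\poly}{\mathrm{poly}}

\title{The Simultaneous Communication Complexity of XOS Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two bidders with XOS valuations over $m$ items each send one message to a referee. With polynomially long messages, how well can the referee allocate the items, and how well can she tell what the optimal welfare is? When interaction is allowed, the answer to both questions is $3/4$.

Braverman, Mao, and Weinberg [SODA'18] give a simultaneous $23/32$-approximation for both problems. For deciding the welfare they rule out anything above $3/4-1/108$. For allocating, they achieve $3/4$ in expectation when the clauses are binary. This leaves two questions. What is the optimal ratio for the decision problem? Can $3/4$ be achieved for the allocation problem with general XOS valuations?

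We answer both. The optimal ratio for the decision problem is exactly $23/32$. For the allocation problem, a ratio of $0.749$ already requires exponential communication, whereas any ratio below $8/11>23/32$ is achievable.

Both answers come from one characterization. For every number of bidders $n$, each of the two problems has a sharp threshold between polynomial and exponential communication, and the threshold is the value of an optimization problem about a single item. As $n$ grows, it is $\Theta(n^{-1/2})$ for deciding and $\Theta(n^{-1/3})$ for allocating.
\end{abstract}

\section{Introduction}

A combinatorial auction has $m$ items and $n$ bidders, and bidder $i$ privately holds a valuation $v_i$ over bundles. We consider XOS valuations, which are maxima of additive functions called \emph{clauses}. In the \emph{allocation problem} the goal is to find disjoint bundles $A_1,\ldots,A_n$ of high welfare $\sum_i v_i(A_i)$. In the \emph{decision problem} the goal is only to tell whether the optimal welfare is high or low. For two bidders who may interact freely, the best ratio achievable with polynomial communication is $3/4$ \cite{DNS10,DS06,Fei09}.

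Dobzinski, Nisan, and Oren \cite{DNO14} asked what happens without interaction, when every bidder sends a single message and all messages are sent at once. The case of two bidders drew particular attention after Dobzinski \cite{Dob16} showed that truthful two-bidder mechanisms can be converted into simultaneous protocols.

Braverman, Mao, and Weinberg \cite{BMW18} found that simultaneous protocols for two XOS bidders are unexpectedly strong. They give a deterministic $(23/32-\epsilon)$-approximation for both problems. If all clauses are $0/1$ vectors, they give a randomized allocation protocol whose expected welfare matches the interactive ratio $3/4$. Yet even for such \emph{binary} valuations, a $(3/4-1/108+\epsilon)$-approximation for the decision problem requires exponential communication. In this model, finding a good allocation can be easier than knowing how good it is.

Assadi, Khandeparkar, Saxena, and Weinberg \cite{AKSW20} later proved that a subexponential allocation protocol cannot beat $3/4-1/240$ with probability noticeably larger than $1/2$. Their instances are binary, so their theorem does not bound the expected welfare below $3/4$.

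Two gaps have remained. The optimal ratio for the decision problem was known to lie between $23/32\approx 0.719$ and $3/4-1/108\approx 0.741$. The optimal expected ratio for the allocation problem with general XOS valuations was known to lie between $23/32$ and $3/4$, and neither endpoint was excluded.

\subsection*{Our Results I: Impossibilities}

Our first result (Section \ref{sec:lower}) closes the first gap, by showing that the decision protocol of \cite{BMW18} is optimal.

\medskip\noindent\textbf{Theorem:} For every $\epsilon>0$, every randomized simultaneous $(23/32+\epsilon)$-approximation for the decision problem with two binary XOS bidders uses $2^{\Omega(m)}$ bits.

\medskip\noindent Our second result shows that the $3/4$-approximation of \cite{BMW18} does not extend beyond binary clauses. Interaction therefore helps to allocate even if we only care about the expected welfare.

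\medskip\noindent\textbf{Theorem:} Every randomized simultaneous protocol for two XOS bidders whose expected welfare is always at least $0.749$ of the optimum uses $2^{\Omega(m)}$ bits.

\medskip\noindent As in \cite{DNO14,Ass17,BMW18,AKSW20}, we plant one special clause for each bidder among exponentially many decoys that look the same to him. The special clauses have disjoint supports, while the decoys collide. We describe such instances by a \emph{pattern}, which is a distribution for a single item. It gives each bidder a private label, and gives at most one bidder a positive special value. A bidder's decoys are drawn from his posterior on his own special value given his label. For two bidders, the decision problem then becomes a question about beliefs: how strongly can the posteriors of two Bayesians on the same event point in opposite directions? Arieli, Babichenko, Sandomirskiy, and Tamuz \cite[Proposition 6]{ABST21} showed that the least possible covariance of two posteriors on a fair coin is $-1/32$. This turns out to be the same $1/32$ as in $23/32=3/4-1/32$.

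The allocation problem gives the referee more options. She may serve one bidder according to a decoy and rely on the other bidder's special clause, which she has never seen. For binary clauses this guarantees $3/4$. We defeat this option with a geometric ladder of values, on each rung of which one bidder's expected special value exactly ties with the other bidder's decoy value.

\subsection*{Our Results II: Matching Protocols}

In Section \ref{sec:upper} we show that patterns are the only obstacle. We define numbers $\delta_n$ and $\alpha_n$ as infima over patterns (Definition \ref{def:thresholds}) and prove:

\medskip\noindent\textbf{Theorem:} Fix $n$ and $\epsilon>0$. For $n$ XOS bidders, the decision problem has a simultaneous $(\delta_n-\epsilon)$-approximation with polynomial communication, and a $(\delta_n+\epsilon)$-approximation requires exponential communication. The same holds for the allocation problem with $\alpha_n$ in place of $\delta_n$. Moreover, $\delta_2=23/32$ and $8/11\le\alpha_2<0.749$.

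\medskip\noindent In particular, the $23/32$ allocation ratio of \cite{BMW18} can be improved, and allocating is strictly easier than deciding for general XOS valuations as well. Our protocols use public coins. They are obtained from the minimax theorem, and we make no claim about their running time. We do not determine the numerical value of $\alpha_2$ within the stated interval, or the best ratio of deterministic allocation protocols.

\subsection*{Our Results III: Many Bidders}

Assadi \cite{Ass17} suggested that with many bidders, allocating might be easier than deciding by a polynomial factor. Our formulas give a short proof of this when the ratio is measured in the number of bidders (Section \ref{sec:many}).

\medskip\noindent\textbf{Theorem:} $\delta_n=\Theta(n^{-1/2})$ and $\alpha_n=\Theta(n^{-1/3})$.

\medskip\noindent The hard patterns here are essentially the instances of \cite{Ass17} and \cite{DNO14}, and the order of $\delta_n$ is implicit in these papers up to lower-order factors. The new part is the bound $\alpha_n=\Omega(n^{-1/3})$.

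\section{Preliminaries}

\paragraph{Valuations} For a vector $a=(a^1,\ldots,a^m)$ and a bundle $T\subseteq[m]$, let $a(T)=\sum_{j\in T}a^j$. A valuation is XOS if $v(T)=\max_{a\in\mathcal C}a(T)$ for a finite set $\mathcal C$ of nonnegative vectors, its clauses. Entries of clauses are $B$-bit integers, and the valuation is binary if $B=1$. We write $a\le v$ if $a(T)\le v(T)$ for all $T$. The optimal welfare is denoted by $\OPT$.

\paragraph{Simultaneous Protocols} Every bidder sends $\ell$ bits that depend on his valuation and on public coins. The referee sees the messages and the coins. We call $\ell$ the cost of the protocol. A $\gamma$-approximation for the allocation problem outputs an allocation whose expected welfare is at least $\gamma\cdot\OPT$ on every input. A $\gamma$-approximation for the decision problem is given a public number $X$. It must accept if $\OPT\ge X$ and reject if $\OPT<\gamma X$, in both cases with probability at least $2/3$.

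\paragraph{Patterns} A \emph{pattern} $P$ is a finitely supported distribution of a pair $(s,z)$. Here $s=(s_1,\ldots,s_n)$ is a vector of \emph{labels}, and $z=(z_1,\ldots,z_n)$ is a vector of nonnegative integers, at most one of which is positive. If $z_i>0$ we call $i$ the \emph{owner}. We require that
\[
\val(P)=\E\Big[\sum_i z_i\Big]>0 .
\]
Two quantities are associated with bidder $i$:
\begin{itemize}
\item His \emph{mean} $\mu_i=\mu_i(s)=\E[z_i\mid s]$, which depends on all the labels.
\item His \emph{decoy} $d_i$, a fresh sample from the distribution of $z_i$ given $s_i$ alone. Given $s$, the decoys are independent of each other and of $z$.
\end{itemize}
For $I\subseteq[n]$, let
\[
W_I(P)=\E\Big[\max\big(\{d_i\}_{i\in I}\cup\{\mu_i\}_{i\notin I}\big)\Big].
\]
Since $\E d_i=\E\mu_i=\E z_i$, we always have $W_I(P)\le\val(P)$. The ratios $W_I(P)/\val(P)$ are invariant under scaling $z$, so we may also use rational values.

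\begin{definition}\label{def:thresholds}
Taking infima over all patterns for $n$ bidders, let
\[
\delta_n=\inf_P\frac{W_{[n]}(P)}{\val(P)},\qquad\qquad
\alpha_n=\inf_P\ \max_{I\subseteq[n]}\frac{W_I(P)}{\val(P)} .
\]
\end{definition}

For two bidders it is convenient to work with the \emph{losses} $L_I=\val(P)-W_I(P)$. Since $\max(a,b)=a+b-\min(a,b)$, they are
\[
L_{12}=\E\min(d_1,d_2),\quad L_1=\E\min(d_1,\mu_2),\quad L_2=\E\min(\mu_1,d_2),\quad L_\emptyset=\E\min(\mu_1,\mu_2).
\]

\section{Beating a Pattern Requires Exponential Communication}\label{sec:lower}

We first turn an arbitrary pattern into a hard distribution, and then exhibit the two patterns that give our two-bidder impossibilities.

\subsection{From Patterns to Hard Instances}

\begin{theorem}\label{thm:lower}
Let $P$ be a pattern for $n$ bidders with values in $\{0,\ldots,V\}$. Consider XOS valuations whose clauses have entries in $\{0,\ldots,V\}$.
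\begin{enumerate}
\item If $\gamma>W_{[n]}(P)/\val(P)$, then every $\gamma$-approximation for the decision problem has cost $2^{\Omega(m)}$. This holds even if its success probability is only $1/2+2^{-o(m)}$.
\item If $\gamma>\max_I W_I(P)/\val(P)$, then every $\gamma$-approximation for the allocation problem has cost $2^{\Omega(m)}$.
\end{enumerate}
The hidden constants depend only on $P$ and $\gamma$.
\end{theorem}

\begin{proof}
Let $\epsilon>0$ be a small constant, to be chosen according to $P$ and $\gamma$, and let $K=\lfloor e^{\epsilon^2m/n}\rfloor$. For every item $j$ draw $(s^j,z^j)$ from $P$, independently. Let $S_i=(s_i^j)_{j\in[m]}$ and $Z_i=(z_i^j)_{j\in[m]}$, and write $S=(S_i)_i$ and $Z=(Z_i)_i$. For every bidder $i$ draw $K$ \emph{decoy clauses} $D_{i,1},\ldots,D_{i,K}$. Every entry $D_{i,k}^j$ is an independent sample from the distribution of $z_i$ given $s_i=s_i^j$. We define two inputs.
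\begin{itemize}
\item In the \emph{null} input, the clauses of bidder $i$ are $D_{i,1},\ldots,D_{i,K}$.
\item In the \emph{planted} input, we choose an independent uniform index $\kappa_i\in[K]$ for each bidder $i$, and replace $D_{i,\kappa_i}$ by $Z_i$.
\end{itemize}
Fix a deterministic protocol of cost $\ell$. Let $M$ be the vector of its messages on the planted input, and let $M'$ be the vector of its messages on the null input.

\begin{lemma}\label{lem:hide}
The total variation distance between $(S,Z,M)$ and $(S,Z,M')$ is at most $\sqrt{n\ell/K}$.
\end{lemma}
\begin{proof}
Fix $i$, and let $C_1,\ldots,C_K$ be the clauses of bidder $i$ in the planted input. Given $S_i$, the vector $Z_i$ is distributed as a decoy clause. Hence, given $S_i$, the clauses $C_1,\ldots,C_K$ are i.i.d., independent of $\kappa_i$, and distributed as in the null input. In particular, $M_i$ and $M_i'$ have the same distribution given $S_i$. As $Z_i$ and $\kappa_i$ are independent given $S_i$,
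\[
I(Z_i;M_i\mid S_i)\le I(Z_i;M_i\mid S_i,\kappa_i)=\frac1K\sum_{k=1}^K I(C_k;M_i\mid S_i)\le\frac1K\, I(C_1,\ldots,C_K;M_i\mid S_i)\le\frac{\ell}{K}.
\]
Now condition on $(S,Z)$. In both inputs the $n$ messages are then independent. The message $M_i$ follows its distribution given $(S_i,Z_i)$, and $M_i'$ follows the distribution of $M_i$ given $S_i$. So the Kullback--Leibler divergence of $(S,Z,M)$ from $(S,Z,M')$ equals $\sum_iI(Z_i;M_i\mid S_i)\le n\ell/K$. Pinsker's inequality gives the lemma.
\end{proof}

\begin{lemma}\label{lem:decoys}
With probability at least $1-2^ne^{-\epsilon^2m}$, for every $I\subseteq[n]$ and every choice of indices $(k_i)_{i\in I}$,
\[
\sum_{j=1}^m\max\Big(\{D_{i,k_i}^j\}_{i\in I}\cup\{\mu_i(s^j)\}_{i\notin I}\Big)\le m\big(W_I(P)+\epsilon V\big).
\]
\end{lemma}
\begin{proof}
For a fixed choice, the summands are independent, lie in $[0,V]$, and have mean $W_I(P)$. By Hoeffding's inequality the bound fails with probability at most $e^{-2\epsilon^2m}$. There are $(K+1)^n\le 2^ne^{\epsilon^2m}$ choices.
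\end{proof}

Assume towards a contradiction that some randomized protocol as in the theorem has cost $\ell\le\sqrt K$. For every outcome of its coins, the distance in Lemma \ref{lem:hide} is then $2^{-\Omega(m)}$.

\paragraph{The decision problem.} Let $X=m(\val(P)-\epsilon V)$. The vectors $Z_i$ have disjoint supports, so the planted input has $\OPT\ge\sum_{i,j}z_i^j$. By Hoeffding's inequality this is at least $X$, except with probability $e^{-2\epsilon^2m}$. The null input has
\[
\OPT=\max_{k_1,\ldots,k_n}\sum_j\max_iD_{i,k_i}^j .
\]
By Lemma \ref{lem:decoys} this is at most $m(W_{[n]}(P)+\epsilon V)$, except with probability $2^{-\Omega(m)}$. For small enough $\epsilon$, the last bound is less than $\gamma X$. A protocol with success probability $1/2+\beta$ therefore accepts the planted input with probability at least $2\beta-2^{-\Omega(m)}$ more than the null input. Lemma \ref{lem:hide} gives $\beta\le2^{-\Omega(m)}$, a contradiction.

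\paragraph{The allocation problem.} Fix the coins, and let $(A_1,\ldots,A_n)$ be the output. Consider the event that
\begin{equation}\label{eq:mean}
Z_i(A_i)\le\sum_{j\in A_i}\mu_i(s^j)+\epsilon Vm\qquad\text{for every }i .
\end{equation}
On the null input, the output is independent of $Z$ given $S$. Given $S$, the entries of $Z_i$ are independent with means $\mu_i(s^j)$. So on the null input \eqref{eq:mean} fails with probability at most $ne^{-2\epsilon^2m}$. The event is determined by $S$, $Z$ and the messages. By Lemma \ref{lem:hide}, it fails with probability $2^{-\Omega(m)}$ on the planted input as well.

Consider the planted input, and suppose that \eqref{eq:mean} and the event of Lemma \ref{lem:decoys} hold. Let $I$ be the set of bidders $i$ whose value $v_i(A_i)$ is attained by a decoy clause $D_{i,k_i}$. Every other bidder has $v_i(A_i)=Z_i(A_i)$. The bundles are disjoint, so
\[
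\sum_iv_i(A_i)\le\sum_{i\in I}D_{i,k_i}(A_i)+\sum_{i\notin I}\sum_{j\in A_i}\mu_i(s^j)+n\epsilon Vm\le m\big(W_I(P)+(n+1)\epsilon V\big).
\]
The welfare never exceeds $Vm$. Its expectation is thus at most $m(\max_IW_I(P)+(n+1)\epsilon V+o(1))$, whereas $\E[\OPT]\ge m\cdot\val(P)$. For small $\epsilon$ and large $m$ this contradicts the approximation ratio.
\end{proof}

\subsection{Hardness of Deciding via Opposed Beliefs}

\begin{theorem}\label{thm:decision}
$\delta_2\le23/32$. Moreover, for every $\epsilon>0$, every $(23/32+\epsilon)$-approximation for the decision problem with two binary XOS bidders has cost $2^{\Omega(m)}$.
\end{theorem}
\begin{proof}
We use a four-point extremal configuration for the covariance problem of \cite{ABST21}. There is always an owner, and his value is $1$. Thus $\val(P)=1$.
\[
\begin{array}{cccc|cc}
\text{probability}&s_1&s_2&\text{owner}&\Pr[z_1=1\mid s_1]&\Pr[z_2=1\mid s_2]\\\hline
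3/8&\mathsf{high}&\mathsf{half}&1&3/4&1/2\\
1/8&\mathsf{high}&\mathsf{all}&2&3/4&1\\
3/8&\mathsf{low}&\mathsf{half}&2&1/4&1/2\\
1/8&\mathsf{low}&\mathsf{none}&1&1/4&0
\end{array}
\]
The last two columns are computed from the first four. The decoys are independent given the labels, so
\[
L_{12}=\frac38\cdot\frac34\cdot\frac12+\frac18\cdot\frac34\cdot1+\frac38\cdot\frac14\cdot\frac12=\frac9{32}.
\]
Hence $W_{\{1,2\}}(P)=23/32$, and we apply Theorem \ref{thm:lower} with $V=1$.
\end{proof}

In this pattern the labels determine the owner. A referee who is told the labels, which takes $O(m)$ bits, knows the optimal allocation of the planted input. She still cannot tell whether the clauses that make it optimal are present.

\subsection{Hardness of Allocating via Weights}

For the allocation problem we need a pattern in which all four losses exceed $\val(P)/4$. This is impossible with binary values. Indeed, let $x=\E[z_1\mid s_1]$ and $y=\E[z_2\mid s_1]$. For binary values $x+y\le 1$, and so $L_1=\E[xy]\le\E[x+y]/4=\val(P)/4$.

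\begin{theorem}\label{thm:allocation}
$\alpha_2<0.749$. As a corollary, for some constant $B$, every $0.749$-approximation for the allocation problem with two XOS bidders has cost $2^{\Omega(m)}$.
\end{theorem}
\begin{proof}
For a pattern $P$ let $\lambda(P)=(L_{12},L_1,L_2,L_\emptyset)/\val(P)$. We need a pattern for which all four coordinates exceed $0.251$.

Mix two patterns after renaming their labels to be disjoint. Each label reveals which pattern was drawn, so the decoys and means are those of the original patterns. The value and the losses of the mixture are then the corresponding averages. By choosing the mixing probabilities, we can obtain any convex combination of the two vectors $\lambda$. We combine a binary pattern in which $L_{12}$ and $L_\emptyset$ are large with a weighted pattern in which $L_1$ and $L_2$ are large.

\begin{claim}\label{clm:square}
There is a pattern $Q$ with $\lambda(Q)=\big(\frac{55}{216},\frac{35}{144},\frac{35}{144},\frac5{12}\big)$.
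\end{claim}
\begin{proof}
The labels are $\mathsf H$ and $\mathsf L$. The pairs $(\mathsf H,\mathsf H)$ and $(\mathsf L,\mathsf L)$ have probability $5/12$ each, and on them the owner is uniformly random. The pairs $(\mathsf H,\mathsf L)$ and $(\mathsf L,\mathsf H)$ have probability $1/12$ each, and on them the owner is the holder of $\mathsf H$. The owner's value is $1$, so $\val(Q)=1$. A decoy equals $1$ with probability $7/12$ for the label $\mathsf H$, and with probability $5/12$ for the label $\mathsf L$. Therefore
\begin{align*}
L_{12}&=\frac5{12}\Big(\frac{49}{144}+\frac{25}{144}\Big)+\frac2{12}\cdot\frac{35}{144}=\frac{55}{216},\\
L_1=L_2&=\frac5{12}\cdot\frac7{12}\cdot\frac12+\frac5{12}\cdot\frac5{12}\cdot\frac12+\frac1{12}\cdot\frac5{12}\cdot 1=\frac{35}{144},
\end{align*}
and $L_\emptyset=\frac{10}{12}\cdot\frac12=\frac5{12}$.
\end{proof}

\begin{claim}\label{clm:ladder}
There are patterns $R_k$ with $\lambda(R_k)\to\big(\frac{400}{1617},\frac{20}{77},\frac{20}{77},\frac1{12}\big)$ as $k\to\infty$.
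\end{claim}
\begin{proof}
Let $r=10/11$. The labels are $0,\ldots,k$. Bidder 1 holds the even labels and bidder 2 holds the odd ones. Choose a \emph{rung} $t\in\{0,\ldots,k-1\}$ with probability $r^{-t}/N$, where $N$ is a normalizing constant. The two labels are $t$ and $t+1$. With probability $r$, the owner is the holder of $t$ and his value is $r^t$. Otherwise the owner is the holder of $t+1$ and his value is $r^{t+1}$.

A label $t$ with $0<t<k$ appears on rungs $t$ and $t-1$. Its decoy equals $r^t$ with probability
\[
x=\frac{r^{-t}\cdot r+r^{-(t-1)}(1-r)}{r^{-t}+r^{-(t-1)}}=\frac{r(2-r)}{1+r}=\frac{40}{77},
\]
and is $0$ otherwise.

Consider a rung $t$ other than the first and the last, and measure values in units of $r^t$. The holder of $t$ has mean $r$, and his decoy is $1$ with probability $x$. The holder of $t+1$ has mean $r(1-r)$, and his decoy is $r$ with probability $x$. The probability of the rung times the unit is $1/N$, for every $t$. So the rung contributes $r(2-r)/N$ to $\val(R_k)$, and it contributes the following amounts to the losses:
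\[
\begin{array}{cc|c}
\text{holder of }t&\text{holder of }t+1&N\cdot\text{contribution}\\\hline
\text{decoy}&\text{decoy}&rx^2\\
\text{decoy}&\text{mean}&xr(1-r)\\
\text{mean}&\text{decoy}&xr\\
\text{mean}&\text{mean}&r(1-r)
\end{array}
\]
The bidders swap roles from one rung to the next. Hence $L_1$ and $L_2$ each receive the average of the two middle rows, which is $xr(2-r)/2$. The two extreme rungs contribute at most $1/N$ each to every quantity, which is negligible as $k\to\infty$. Dividing by $r(2-r)$, the limit of $\lambda(R_k)$ is
\[
\Big(\frac{x^2}{2-r},\ \frac x2,\ \frac x2,\ \frac{1-r}{2-r}\Big)=\Big(\frac{400}{1617},\ \frac{20}{77},\ \frac{20}{77},\ \frac1{12}\Big).\qedhere
\]
\end{proof}

We now finish the proof of Theorem \ref{thm:allocation}. By the two claims, $0.51\,\lambda(Q)+0.49\,\lambda(R_k)$ converges to
\[
(0.25107\ldots,\ 0.25123\ldots,\ 0.25123\ldots,\ 0.25333\ldots).
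\]
Fix $k$ large enough that all four coordinates exceed $0.251$, and scale the values by $11^k$ to make them integers. The resulting pattern has $\max_IW_I<0.749\cdot\val$. The corollary follows from Theorem \ref{thm:lower}.
\end{proof}

\section{Protocols that Match the Lower Bounds}\label{sec:upper}

We design a protocol for every prior over valuation profiles, and then remove the prior by the minimax theorem. Each bidder imagines the valuations of the others and reports his own share of the resulting optimum. Resampling of this kind is a standard device in the analysis of Bayesian auctions (e.g., \cite{ST13}). Here the prior may be arbitrarily correlated, and the correlation is exactly what a pattern records.

Fix $n$, $m$ and $B$. There are finitely many profiles. We ignore those with $\OPT=0$, on which the guarantees below are trivial, so $\OPT\ge1$. For every profile $v$ fix an optimal allocation $(O_1,\ldots,O_n)$. For every $i$, take a clause that attains $v_i(O_i)$, and let $Z_i=Z_i(v)$ be this clause with its entries outside $O_i$ set to zero. Then $Z_i\le v_i$, the supports of $Z_1,\ldots,Z_n$ are disjoint, and $\sum_{i,j}Z_i^j=\OPT$.

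\subsection{The Decision Problem}

\begin{theorem}\label{thm:decide-upper}
For every $0<\epsilon<\delta_n$, the decision problem has a $(\delta_n-\epsilon)$-approximation of cost $O(mB/\epsilon)$.
\end{theorem}
\begin{proof}
A \emph{selection rule} specifies, for every bidder $i$ and valuation $v_i$, a vector $D_i\le v_i$ with $B$-bit entries. Let $Y=\sum_j\max_iD_i^j$. Giving each item to a bidder with the largest entry shows that $Y\le\OPT$.

Fix a prior. Let each bidder $i$ independently draw $D_i$ from the distribution of $Z_i$ given $v_i$. Every vector in the support of this distribution satisfies $D_i\le v_i$. Define a pattern $P$ by drawing $v$ from the prior and an independent uniform item $J$, and setting $s_i=(J,v_i)$ and $z_i=Z_i^J$. The entries $D_1^J,\ldots,D_n^J$ are exactly the decoys of $P$. Hence
\[
\E[Y]=m\,W_{[n]}(P)\ge\delta_n\,m\,\val(P)=\delta_n\,\E[\OPT].
\]
So for every prior, some selection rule has $\E[Y-\delta_n\OPT]\ge0$. By the minimax theorem, there is a distribution over selection rules under which $\E[Y]\ge\delta_n\OPT$ on every profile. Since $Y\le\OPT$, it follows that $\Pr[Y\ge(\delta_n-\epsilon)\OPT]\ge\epsilon$.

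The bidders use the public coins to draw $\lceil2/\epsilon\rceil$ independent rules, and send the selected vectors. The referee accepts if one of the rules has $Y\ge(\delta_n-\epsilon)X$. If $\OPT\ge X$, she accepts with probability at least $1-e^{-2}>2/3$. If $\OPT<(\delta_n-\epsilon)X$, she never accepts.
\end{proof}

\subsection{The Allocation Problem}

To use the means, the referee has to know the labels. We therefore replace the label $v_i$ by a short description of bidder $i$'s posterior on each item.

\begin{theorem}\label{thm:alloc-upper}
For every $0<\epsilon<1$, the allocation problem has an $(\alpha_n-2\epsilon)$-approximation of cost $\poly(m,B,1/\epsilon,\log n)$.
\end{theorem}
\begin{proof}
Round every entry of every $Z_i$ down to its leading $1+\lceil\log_2(1/\epsilon)\rceil$ binary digits. We keep the notation $Z_i$. The entries now belong to a set $G$ of $O(B/\epsilon)$ integers. We still have $Z_i\le v_i$, and $\sum_{i,j}Z_i^j\ge(1-\epsilon)\OPT$. Let $\eta=\epsilon/(nm2^B)$.

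Fix a prior. Let $F_i^j$ be the distribution of $Z_i^j$ given $v_i$. Obtain $\hat F_i^j$ from it by rounding each of its $|G|$ probabilities down to a multiple of $\eta/|G|$. Define a pattern $P$ by drawing $v$ from the prior and an independent uniform item $J$, and setting
\[
s_i=(J,\hat F_i^J),\qquad z_i=Z_i^J .
\]
Let $I$ maximize $W_I(P)$. The protocol is as follows.
\begin{enumerate}
\item Bidder $i$ draws $D_i$ from the distribution of $Z_i$ given $v_i$. He sends $D_i$ and $\hat F_i^1,\ldots,\hat F_i^m$.
\item For every item $j$, the referee forms the label vector $s^j=\big((j,\hat F_i^j)\big)_{i\in[n]}$. The \emph{score} of bidder $i$ is $D_i^j$ if $i\in I$, and $\mu_i(s^j)$ otherwise. The item goes to the bidder with the highest score, with ties broken by index.
\end{enumerate}
The cost is $mB+O(m|G|\log(|G|/\eta))$, which is as claimed and does not depend on the prior.

Let the \emph{yield} of item $j$ be $D_i^j$ if it goes to a bidder $i\in I$, and $Z_i^j$ if it goes to a bidder $i\notin I$. Both $D_i\le v_i$ and $Z_i\le v_i$, so the welfare is at least the sum of the yields.

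\begin{claim}
The expected yield of item $J$ is at least $W_I(P)-n\eta2^B$.
\end{claim}
\begin{proof}
The distribution of $z_i$ given $s_i$ is an average of distributions $F_i^J$ that all have the same rounding $\hat F_i^J$. So both it and $F_i^J$ are pointwise at least $\hat F_i^J$, whose total mass is at least $1-\eta$. Their total variation distance is therefore at most $\eta$. Given $(v,J)$, we can thus couple the independent entries $D_i^J$ with the decoys $d_i$ of $P$ so that all of them coincide, except with probability $n\eta$.

Suppose that the protocol used $d_i$ in place of $D_i^J$. The winner would be a function of $s$ and the decoys, and $\E[z_i\mid s,d_1,\ldots,d_n]=\mu_i(s)$. Hence the expected yield would equal the expected highest score, which is $W_I(P)$. Yields lie in $[0,2^B]$, so the substitution changes the expectation by at most $n\eta2^B$.
\end{proof}

By the claim, the expected welfare is at least
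\[
m\,W_I(P)-\epsilon\ \ge\ \alpha_n\,m\,\val(P)-\epsilon\ \ge\ \alpha_n(1-\epsilon)\E[\OPT]-\epsilon\ \ge\ (\alpha_n-2\epsilon)\E[\OPT].
\]
Fixing the bidders' random choices, we get for every prior a deterministic protocol of the stated cost with this guarantee. There are finitely many such protocols. By the minimax theorem, some distribution over them has expected welfare at least $(\alpha_n-2\epsilon)\OPT$ on every profile.
\end{proof}

\paragraph{Tightness.} By Definition \ref{def:thresholds}, for every $\epsilon>0$ some pattern satisfies the first hypothesis of Theorem \ref{thm:lower} with $\gamma=\delta_n+\epsilon$, and some pattern satisfies the second with $\gamma=\alpha_n+\epsilon$. So neither ratio can be improved with subexponential communication, already for some constant $B=B(n,\epsilon)$.

\subsection{Beating $23/32$ for Two Bidders}

The pattern of Theorem \ref{thm:decision} makes decoys collide often, but its labels reveal the owner. The next theorem shows that this tradeoff is unavoidable. Its proof is a Bayesian counterpart of the quadratic sketches of \cite{BMW18} and of the covariance bound of \cite{ABST21}. The gain comes from keeping track of $W_\emptyset$.

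For a pattern and a level $u\ge0$, we write
\[
x_i=\Pr[z_i>u\mid s_i],\qquad p_i=\Pr[z_i>u\mid s].
\]
Note that $x_i=\E[p_i\mid s_i]$, that $\sum_ip_i\le1$, and that $\int_0^\infty p_i\,du=\mu_i$.

\begin{theorem}\label{thm:two}
Every pattern for two bidders satisfies $32\,W_{\{1,2\}}(P)+W_\emptyset(P)\ge24\,\val(P)$.
\end{theorem}
\begin{proof}
Fix $u$. Since $x_i=\E[p_i\mid s_i]$, we have $\E x_i=\E p_i$ and $\E x_i^2=\E[x_ip_i]$. Therefore
\begin{equation}\label{eq:level}
\E[x_1x_2]-\frac14\E[p_1+p_2]=\frac12\,\E\Big[x_1\big(p_1-\tfrac12\big)+x_2\big(p_2-\tfrac12\big)-(x_1-x_2)^2\Big].
\end{equation}
If $p_1,p_2\le1/2$, the expression in brackets is at most $0$. If $p_1=1/2+t$ with $t>0$, then $p_2-1/2\le-t$, and the expression is at most
\[
t(x_1-x_2)-(x_1-x_2)^2\le\frac{t^2}4=\frac{(2p_1-1)^2}{16}\le\frac{p_1}{16}.
\]
The case $p_2>1/2$ is symmetric. So \eqref{eq:level} is at most $\frac1{32}\E\big[\sum_ip_i\mathbf 1[p_i>1/2]\big]$.

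Given $s$, at most one bidder is the owner with probability more than $1/2$. Only this bidder can have $p_i>1/2$ at any level. Hence
\[
\int_0^\infty\sum_ip_i\mathbf 1[p_i>1/2]\,du\le\max(\mu_1,\mu_2).
\]
We also have $\int_0^\infty\E[x_1x_2]\,du=L_{12}$. Integrating \eqref{eq:level} over $u$ gives
\[
L_{12}\le\frac14\val(P)+\frac1{32}W_\emptyset(P).
\]
Substituting $L_{12}=\val(P)-W_{\{1,2\}}(P)$ completes the proof.
\end{proof}

\begin{corollary}
$\delta_2=23/32$ and $8/11\le\alpha_2<0.749$.
\end{corollary}
\begin{proof}
Since $W_\emptyset\le\val$, Theorem \ref{thm:two} gives $W_{\{1,2\}}\ge\frac{23}{32}\val$. It also gives $\max(W_{\{1,2\}},W_\emptyset)\ge\frac{24}{33}\val$. The upper bounds are Theorems \ref{thm:decision} and \ref{thm:allocation}.
\end{proof}

\section{The Gap Grows with the Number of Bidders}\label{sec:many}

\begin{theorem}
For every $n$,
\[
\frac1{3\sqrt n}\le\delta_n\le\frac4{\sqrt n}\qquad\text{and}\qquad\frac1{5n^{1/3}}\le\alpha_n\le\frac6{\lfloor n^{1/3}\rfloor}.
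\]
\end{theorem}
\begin{proof}
We begin with the upper bounds, using one-item versions of the instances of \cite{DNO14,Ass17}. Form $g\ge4$ groups of $k$ bidders each, where $gk\le n$. Any remaining bidder always has label $0$ and value $0$. Let $c=1/\sqrt g\le1/2$.
\begin{itemize}
\item With probability $c$, the members of all groups have label $1$ and there is no owner.
\item Otherwise, the members of a uniformly random group have label $1$ and all others have label $0$. A uniformly random member of this group is the owner, with value $1$.
\end{itemize}
Then $\val(P)=1-c\ge1/2$. The decoy of label $0$ is $0$, and the decoy of label $1$ equals $1$ with probability at most $1/(cgk)$. In the second case, the expected sum of the decoys is thus at most $1/(cg)$, and every mean is at most $1/k$. It follows that $W_{[n]}\le c+1/(cg)=2/\sqrt g$, and that $W_I\le2/\sqrt g+1/k$ for every $I$. Taking $k=1$ and $g=n$ bounds $\delta_n$. Taking $k=\lfloor n^{1/3}\rfloor$ and $g=k^2$ bounds $\alpha_n$. If these choices give $g<4$, the claimed bound exceeds $1$ and is trivial.

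For the lower bounds, fix a pattern and a level $u$, and define $x_i$ and $p_i$ as before Theorem \ref{thm:two}. Let
\[
U=1-\prod_i(1-x_i)\ \ge\ \frac12\min\Big(1,\sum_ix_i\Big).
\]
Then $W_{[n]}=\int_0^\infty\E[U]\,du$ and $\val(P)=\int_0^\infty\E[\sum_ip_i]\,du$. Fix $\theta\in[1/n,1]$. Call bidder $i$ \emph{light} if $x_i\le\theta$, and \emph{heavy} otherwise. Whether $i$ is light depends only on $s_i$, so
\begin{equation}\label{eq:light}
\E\sum_{i\text{ light}}p_i=\E\sum_{i\text{ light}}x_i\le\E\min\Big(n\theta,\sum_ix_i\Big)\le2n\theta\,\E[U].
\end{equation}

For $\delta_n$, take $\theta=1/\sqrt n$. If there is a heavy bidder then $U>\theta$, so in any case $\sum_{i\text{ heavy}}p_i\le U/\theta$. Adding \eqref{eq:light} and integrating gives $\val(P)\le3\sqrt n\,W_{[n]}$.

For $\alpha_n$, let $k=n^{1/3}$ and take $\theta=1/k^2$. The right-hand side of \eqref{eq:light} is then $2k\,\E[U]$. Let $h$ be the number of heavy bidders. The heavy bidders with $p_i\le1/k$ contribute to $\sum_ip_i$ at most
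\[
\min(1,h/k)\le k\min(1,h\theta)\le2kU .
\]
Finally, if $p_i>1/k$ then $\mu_i\ge up_i\geq u/k$. So the bidders with $p_i>1/k$ contribute at most $\mathbf 1[u\le k\max_i\mu_i]$ in total. Summing the three contributions and integrating over $u$,
\[
\val(P)\le4k\,W_{[n]}+k\,W_\emptyset\le5n^{1/3}\max_IW_I .\qedhere
\]
\end{proof}

\end{document}
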